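\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\def\bfmu{{\boldsymbol\mu}}
\def\grm{{\mathfrak m}}
\def\grM{{\mathfrak M}}

\begin{document}
\title[Almost proportional summands]{Sharp localisation in Waring's problem with almost proportional summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wright's problem asks for representations of a large integer $n$ by $k$-th powers that are close to prescribed proportions of $n$. We study how short the intervals containing the variables can be. Earlier results stop at length $n^{1/(2k)}$. For prime $k$, and rational proportions forming $r$ sufficiently large classes modulo $k$-th powers, we show that the critical length is $n^{1/(k(r+1))+o(1)}$. We also treat real proportions and composite $k$.
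\end{abstract}
\maketitle

\section{Introduction}

Waring's problem concerns the solubility in positive integers of the equation
\begin{equation}\label{war}
n=x_1^k+\dots+x_s^k .
\end{equation}
Once solutions are known to exist, one may ask how accurately their position can be prescribed. In 1934, Wright \cite{Wr1} showed that if $s$ is large in terms of $k$, then the summands can be made asymptotically proportional to any given positive numbers, with a power saving in the error. The best possible exponent is known when the proportions are equal. The purpose of this paper is to find it for unequal proportions.

Fix $k\ge2$ and positive real numbers $\mu_1,\dots,\mu_s$ with sum $1$. For $0<\theta<1$ write
$$\lambda_i=\mu_i^{1/k},\qquad X=n^{1/k},\qquad Y=X^{\theta},$$
and let $R(n;\theta)$ be the number of integral solutions of (\ref{war}) with
\begin{equation}\label{box}
|x_i-\lambda_iX|\le Y\qquad(1\le i\le s).
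\end{equation}
We denote by $\Theta(\bfmu)$ the infimum of the numbers $\theta$ such that $R(n;\theta)>0$ for all large $n$. The circle method predicts that
\begin{equation}\label{asym}
R(n;\theta)=\mathfrak J\,\mathfrak S(n)\,Y^{s-1}X^{1-k}+O\big(Y^{s-1}X^{1-k-\delta}\big)
\end{equation}
for some $\delta>0$. Here $\mathfrak S(n)$ is the usual singular series, and $\mathfrak J>0$ depends only on $k$ and $\bfmu$. Both are defined in Section \ref{sec3}. In all of our theorems one has $\mathfrak S(n)\asymp1$.

For equal proportions and large $s$ one has $\Theta(\bfmu)=1/2$. We shall see that in general the answer depends on the arithmetic of $\bfmu$. Put two indices $i$ and $l$ in the same \emph{class} when $\lambda_i/\lambda_l$ is rational, that is, when $\mu_i/\mu_l$ is the $k$-th power of a rational number. We consider two situations:

$(i)$ every class is large in terms of $k$;

$(ii)$ the proportions are algebraic and their fractional powers are linearly independent, so that every class is a singleton.

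In the first situation our main result reads as follows.

\begin{thm}\label{thm1}
Let $k$ be prime and let $\mu_1,\dots,\mu_s$ be rational. Suppose that there are $r$ classes, each with at least $k^2+k+1$ elements. Then
$$\Theta(\bfmu)=\frac1{r+1}.$$
More precisely, the formula (\ref{asym}) holds when $\theta>1/(r+1)$. When $\theta<1/(r+1)$, only $O(N^{1-\delta})$ integers $n\le N$ have $R(n;\theta)>0$, for some $\delta>0$. The same conclusions hold for composite $k$ if $r\le2$, or if the $\mu_i$ are proportional to squarefree integers.
\end{thm}

For example, if $39$ cubes are split into three groups of $13$, with sizes in the ratio $1:2:3$, then the exponent is exactly $1/4$.

For real proportions the number of classes must be replaced by a Diophantine invariant. Given a non-zero vector $\mathbf v\in\mathbb R^d$ and $H\ge1$, let $\psi_{\mathbf v}(H)$ be the least norm of a non-zero integer vector within distance $1/H$ of the line $\mathbb R\mathbf v$. Define
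\begin{equation}\label{rho}
\rho(\mathbf v)=1+\liminf_{H\to\infty}\frac{\log\psi_{\mathbf v}(H)}{\log H},\qquad
\rho_j=\rho\big(\lambda_1^{k-j},\dots,\lambda_s^{k-j}\big).
\end{equation}
If $\mathbf v$ is algebraic, then $\rho(\mathbf v)$ is the dimension of the $\mathbb Q$-span of its coordinates (see Lemma \ref{rank}).

\begin{thm}\label{thm2}
Let $k\ge2$, let the $\mu_i$ be real, and suppose that every class has at least $k^2+k+1$ elements. Put $\rho^*=\min_{1\le j\le k-1}j\rho_j$. Then (\ref{asym}) holds whenever $\theta>1/(\rho^*+1)$, and
$$\frac1{\rho_1+1}\le\Theta(\bfmu)\le\frac1{\rho^*+1}.$$
\end{thm}

The two bounds coincide for all real proportions when $k=2$, and for every $k$ when there are at most two classes. In the case of two classes, take $i$ and $l$ in different classes and put $\xi=(\mu_i/\mu_l)^{1-1/k}$. If $\xi$ is irrational with finite irrationality exponent $w$, then
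$$\Theta(\bfmu)=\frac{w-1}{2w-1},$$
and otherwise $\Theta(\bfmu)=1/2$. Thus every value in $[1/3,1/2]$ occurs. We do not determine $\Theta(\bfmu)$ when $\rho^*<\rho_1$. An example with $k=4$ will show that the lower bound need not then be attained, so some extra hypothesis for composite $k$ is necessary in Theorem \ref{thm1}.

In the second situation the question is how many summands are needed for intervals of a given length.

\begin{thm}\label{thm3}
Let $k\ge2$ and let the $\mu_i$ be algebraic. Suppose that $\lambda_1^j,\dots,\lambda_s^j$ are linearly independent over $\mathbb Q$ for each $1\le j\le k-1$. Then (\ref{asym}) holds whenever
$$s\ge2(k-1)\lfloor1/\theta\rfloor+k^2-k+3.$$
Moreover, for $s\ge k^2+k+1$ one has
$$\frac{k-1}{s-1}\le\Theta(\bfmu)\le\frac{2(k-1)}{s-k^2+k-2}.$$
\end{thm}

The hypothesis holds, for instance, when the $\mu_i$ are proportional to the first $s$ primes. The ratio of the two bounds tends to $2$ as $s\to\infty$. This factor is the usual limit of square-root cancellation in the circle method, since $Y^{s/2}$ exceeds the main term in (\ref{asym}) as soon as $s<2(k-1)/\theta+2$.

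We next describe earlier work. Wright's theorem \cite{Wr1} gives $\Theta(\bfmu)<1$ with a number of summands exponential in $k$. He later observed \cite{Wr2} that the exponent $1/2$ cannot be lowered for equal proportions. Daemen \cite{Da1,Da2} attained that exponent with $O(k^2\log k)$ summands, and so the case $r=1$ of Theorem \ref{thm1} is essentially due to these two authors. Versions of the almost equal problem have been studied for primes by Wei and Wooley \cite{WW}, and for inequalities by Biggs \cite{Bi} and Bhargava \cite{Bh}. For general proportions, Z.~Rakhmonov and F.~Rakhmonov \cite{RR} improved Wright's theorem using $2^k+1$ summands. The recent preprint \cite{Imp} uses the sharp form of Vinogradov's mean value theorem, together with minor arc estimates for intervals of length at least $X^{1/2}$. No bound valid for all $\bfmu$ can go below $1/2$. For $k\ge3$ we know of no earlier result that does so for a prescribed vector of proportions.

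Our proofs use the circle method. Following Daemen, we expand each $k$-th power about the endpoint of its interval and apply Vinogradov's mean value theorem to the short variable. We also pass through the resulting coefficients one degree at a time, as in \cite{Da1,WW}. For a single interval this descent breaks down when $Y<X^{1/2}$. The new point is that it can break down for several intervals simultaneously only if powers of their positions have unusually good rational approximations.

This is proved in Section \ref{sec2}, where we deduce the minor arc estimates. Sections \ref{sec3} and \ref{sec4} deal with the major arcs. In Section \ref{sec5} we extend Wright's obstruction and prove Theorems \ref{thm1} and \ref{thm2}. Section \ref{sec6} contains the example with $k=4$. Theorem \ref{thm3} needs a more economical mean value estimate, which is given in Section \ref{sec7}.

Throughout, $k$, $\bfmu$ and $\theta$ are fixed and $n$ is large. We write $e(z)=e^{2\pi iz}$ and $\mathbb T=\mathbb R/\mathbb Z$. The distance from $z$ to the nearest integer is $\|z\|$, and vectors are measured in the supremum norm. Statements involving $\varepsilon$ hold for every $\varepsilon>0$, and $\delta$ denotes a positive constant which may change between occurrences. Implicit constants may depend on $k,\bfmu,\theta$ and $\varepsilon$. They are ineffective wherever Schmidt's theorem is used.

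\section{Minor arc estimate}\label{sec2}

We begin with the invariant (\ref{rho}). Schmidt's theorem \cite{Sch} states that if $D\ge2$ and $1,\xi_2,\dots,\xi_D$ are real algebraic numbers, linearly independent over $\mathbb Q$, then
\begin{equation}\label{schmidt}
\max_{2\le i\le D}\|q\xi_i\|\gg q^{-1/(D-1)-\varepsilon},\qquad
|h_1+h_2\xi_2+\dots+h_D\xi_D|\gg|\mathbf h|^{1-D-\varepsilon}
\end{equation}
for all $q\in\mathbb N$ and all non-zero $\mathbf h\in\mathbb Z^D$.

\begin{lem}\label{rank}
Let $V$ be the $\mathbb Q$-span of the coordinates of a non-zero vector $\mathbf v$, and let $D=\dim V$. Then $\rho(\mathbf v)$ depends only on $V$. One has $\psi_{\mathbf v}(H)\ll H^{D-1}$, and hence $1\le\rho(\mathbf v)\le D$. If $\mathbf v$ is algebraic then $\rho(\mathbf v)=D$. If $V$ has a basis $v,\xi v$, where $\xi$ has irrationality exponent $w\in[2,\infty]$, then $\rho(\mathbf v)=1+1/(w-1)$.
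\end{lem}

\begin{proof}
Let $\mathbf u$ be a non-zero vector with coordinates in $V$. Then $L\mathbf u=M\mathbf v$ for some $L\in\mathbb N$ and some integer matrix $M$. Suppose that $\mathbf a$ is a non-zero integer vector with $|\mathbf a-t\mathbf v|\le1/H$, where $H$ is large. Then $|t|\gg1$, so the integer vector $M\mathbf a=tL\mathbf u+O(1/H)$ is non-zero. Hence $\psi_{\mathbf u}(cH)\ll\psi_{\mathbf v}(H)$ for some $c>0$.

By symmetry this proves the first assertion. It also allows us to replace $\mathbf v$ by a basis of $V$, which we may rescale to $(1,\xi_2,\dots,\xi_D)$. The case $D=1$ is trivial. For $D\ge2$, up to constant factors in its argument and its value, $\psi_{\mathbf v}(H)$ is the least $q\in\mathbb N$ with $\max_i\|q\xi_i\|\le1/H$. The remaining assertions now follow, respectively, from Dirichlet's theorem, from (\ref{schmidt}), and from the definition of $w$.
\end{proof}

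Write the integers in the $i$-th interval (\ref{box}) as $b_i+y$ with $1\le y\le H_i$, so that
\begin{equation}\label{bi}
b_i=\lambda_iX+O(Y),\qquad H_i=2Y+O(1).
\end{equation}
We put
$$f_i(\alpha)=\sum_{1\le y\le H_i}e\big(\alpha(b_i+y)^k\big),\qquad c_{ij}=\binom kjb_i^{k-j},\qquad Z=X^{k-1}Y.$$
The coefficient of $y^j$ in the phase of $f_i(\alpha)$ is thus $c_{ij}\alpha$. By orthogonality,
\begin{equation}\label{orth}
R(n;\theta)=\int_{\mathbb T}f_1(\alpha)\cdots f_s(\alpha)e(-\alpha n)\,d\alpha .
\end{equation}
Let $Q=\min(Y,X/Y)^{1/6}$. The major arcs $\grM$ are the union of the disjoint arcs
$$\grM(a,q)=\{\alpha\in\mathbb T:\ \|\alpha-a/q\|\le Q/Z\}\qquad(1\le a\le q\le Q,\ (a,q)=1),$$
and the minor arcs are $\grm=\mathbb T\setminus\grM$.

We use two standard results on Weyl sums. The first is the main conjecture in Vinogradov's mean value theorem \cite{BDG,Woo}. The inhomogeneous form below follows from the homogeneous one by orthogonality and the triangle inequality.

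\begin{lem}\label{vmvt}
Let $J\ge1$ and $K=J(J+1)/2$. Uniformly in $\mathbf h\in\mathbb Z^J$, the system
$$\sum_{u=1}^K(y_u^j-y_{K+u}^j)=h_j\qquad(1\le j\le J)$$
has $O(H^{K+\varepsilon})$ integral solutions with $1\le y_u\le H$.
\end{lem}

The second is Weyl's inequality with control of all the coefficients. It is a special case of \cite[Theorem 5.1]{Ba}.

\begin{lem}\label{weyl}
Let $0<\sigma<2^{-k}$, and let $H$ be large in terms of $k$ and $\sigma$. If
$$\Big|\sum_{1\le y\le H}e(\alpha_1y+\dots+\alpha_ky^k)\Big|\ge H^{1-\sigma},$$
then there is a natural number $q\le H^{(k+1)\sigma}$ with $\|q\alpha_j\|\le H^{(k+1)\sigma-j}$ for $1\le j\le k$.
\end{lem}

For a non-empty set $\mathcal I\subseteq\{1,\dots,s\}$, let $\rho_j(\mathcal I)$ be the value of $\rho$ at the vector $(\lambda_i^{k-j})_{i\in\mathcal I}$. We call $\mathcal I$ \emph{regular} if
\begin{equation}\label{reg}
\theta\big(j\rho_j(\mathcal I)+1\big)>1\qquad(1\le j\le k-1).
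\end{equation}
The next lemma is the step at which the different intervals interact.

\begin{lem}\label{descent}
Let $\mathcal I$ be regular. There is $\eta>0$ with the following property. If $1\le W\le Y^\eta$ and $\gamma\in\mathbb R$ satisfies
\begin{equation}\label{hyp}
\|\gamma b_i^{k-j}\|\le WY^{-j}\qquad(i\in\mathcal I,\ 1\le j\le k),
\end{equation}
then $\|\gamma\|\ll W/Z$.
\end{lem}

\begin{proof}
The hypothesis depends only on $\gamma$ modulo $1$, so we may assume that $|\gamma|=\|\gamma\|$. We prove by downward induction on $j$ that
\begin{equation}\label{ind}
|\gamma|\ll WX^{j-k}Y^{-j}.
\end{equation}
The case $j=k$ is part of (\ref{hyp}), and the case $j=1$ is the conclusion of the lemma.

Let $1\le j\le k-1$, and assume (\ref{ind}) with $j+1$ in place of $j$. Put $t=\gamma X^{k-j}$ and $\mathbf v=(\lambda_i^{k-j})_{i\in\mathcal I}$, so that $|t|\ll WXY^{-j-1}$. By (\ref{bi}) and the inductive hypothesis,
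$$\gamma b_i^{k-j}=t\lambda_i^{k-j}+O\big(|\gamma|X^{k-j-1}Y\big)=t\lambda_i^{k-j}+O(WY^{-j}).$$
Let $a_i$ be the integer nearest to $\gamma b_i^{k-j}$. Then (\ref{hyp}) gives $\mathbf a=t\mathbf v+O(WY^{-j})$.

Suppose that $\mathbf a\ne\mathbf 0$. Since $WY^{-j}=o(1)$, we have $|\mathbf a|\ll|t|$, and therefore
$$\psi_{\mathbf v}(cY^j/W)\ll WXY^{-j-1}$$
for some $c>0$. On the other hand, $\psi_{\mathbf v}(H)\gg H^{\rho_j(\mathcal I)-1-\varepsilon}$ by definition, and $\rho_j(\mathcal I)\le s$. It follows that
$$Y^{j\rho_j(\mathcal I)+1-j\varepsilon}\ll W^sX .$$
This contradicts (\ref{reg}) when $\varepsilon$ and $\eta$ are small enough. Hence $\mathbf a=\mathbf 0$. Now (\ref{hyp}) reads $|\gamma|b_i^{k-j}\le WY^{-j}$, which gives (\ref{ind}).
\end{proof}

This lemma yields both a pointwise bound and a mean value estimate.

\begin{prop}\label{minor}
Let $\mathcal I$ be regular. Then there is $\sigma>0$ such that
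\begin{equation}\label{point}
\min_{i\in\mathcal I}|f_i(\alpha)|\ll Y^{1-\sigma}\qquad(\alpha\in\grm).
\end{equation}
Moreover,
\begin{equation}\label{mean}
\int_{\mathbb T}\prod_{i\in\mathcal I}|f_i(\alpha)|^{k(k+1)}\,d\alpha\ll Y^{k(k+1)|\mathcal I|+\varepsilon}Z^{-1}.
\end{equation}
\end{prop}

\begin{proof}
Choose $\sigma<2^{-k}$ so small that $W=Y^{s(k+2)\sigma}$ is at most $\min(Y^\eta,Q^{1/2})$. Suppose that $|f_i(\alpha)|\ge H_i^{1-\sigma}$ for every $i\in\mathcal I$. Lemma \ref{weyl} supplies natural numbers $q_i\ll Y^{(k+1)\sigma}$ with
$$\|q_ic_{ij}\alpha\|\ll Y^{(k+1)\sigma-j}\qquad(1\le j\le k).$$
Put $q=k!\prod_{i\in\mathcal I}q_i$. Then $q\le W$. Since $\binom kj$ divides $k!$, the number $\gamma=q\alpha$ satisfies (\ref{hyp}). Lemma \ref{descent} gives $\|q\alpha\|\ll W/Z$, and so $\alpha\in\grM$. This proves (\ref{point}).

Next write $K=k(k+1)/2$. By orthogonality and the binomial theorem, the integral in (\ref{mean}) counts the solutions of
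\begin{equation}\label{lin}
\sum_{i\in\mathcal I}\sum_{j=1}^kc_{ij}h_{ij}=0,
\end{equation}
where $h_{ij}=\sum_{u=1}^K(y_{i,u}^j-y_{i,K+u}^j)$ and $1\le y_{i,u}\le H_i$. Here $|h_{ij}|\le CY^j$ for some constant $C\ge1$. Let $\mathcal N$ be the number of integer arrays $(h_{ij})$ in this range that satisfy (\ref{lin}). By Lemma \ref{vmvt}, the integral is $O(Y^{K|\mathcal I|+\varepsilon}\mathcal N)$.

To bound $\mathcal N$, consider the functions
$$\phi(u)=\Big(\frac{\sin(\pi u/2C)}{\pi u/2C}\Big)^2,\qquad D_j(\gamma)=\sum_{h\in\mathbb Z}\phi(hY^{-j})e(\gamma h).$$
The function $\phi$ is non-negative, it is bounded below on $[-C,C]$ by a positive constant, and its Fourier transform is supported in $[-1/2,1/2]$. By Poisson summation, $D_j(\gamma)\ll Y^j$, and $D_j(\gamma)=0$ unless $\|\gamma\|\le Y^{-j}$. Consequently
$$\mathcal N\ll\int_{\mathbb T}\prod_{i\in\mathcal I}\prod_{j=1}^kD_j(c_{ij}\alpha)\,d\alpha\ll Y^{K|\mathcal I|}\operatorname{meas}(\mathcal E),$$
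where $\mathcal E$ is the set of $\alpha\in\mathbb T$ with $\|c_{ij}\alpha\|\le Y^{-j}$ for all $i\in\mathcal I$ and $1\le j\le k$. For $\alpha\in\mathcal E$ we apply Lemma \ref{descent} with $\gamma=k!\alpha$ and $W=k!$, and obtain $\|k!\alpha\|\ll1/Z$. Thus $\operatorname{meas}(\mathcal E)\ll1/Z$, and (\ref{mean}) follows.
\end{proof}

\section{Singular series and singular integral}\label{sec3}

In this section and the next we assume only that $s\ge k^2+k+1$. Define
$$S(q,a)=\sum_{x=1}^qe(ax^k/q),\qquad
\mathfrak S(n)=\sum_{q=1}^\infty\sum_{\substack{a=1\\(a,q)=1}}^q\big(q^{-1}S(q,a)\big)^se(-an/q),$$
and let $\mathfrak S(n;Q)$ be the part of this series with $q\le Q$. One has $S(q,a)\ll q^{1-1/k}$ when $(a,q)=1$, by \cite[Theorem 4.2]{Vau}. Moreover $\mathfrak S(n)\gg1$ when $s\ge4k$, and also when $k=2$ and $s\ge5$, by \cite[Theorem 4.6]{Vau}. Our assumption on $s$ covers these ranges and gives $s\ge2k+1$. Hence
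\begin{equation}\label{series}
\mathfrak S(n)\asymp1,\qquad\mathfrak S(n;Q)=\mathfrak S(n)+O(Q^{-1/k}).
\end{equation}

We also put
$$v_i(\xi)=\int_{-1}^1e(k\lambda_i^{k-1}\xi u)\,du,\qquad\mathfrak J=\int_{\mathbb R}v_1(\xi)\cdots v_s(\xi)\,d\xi,$$
and write $\mathfrak J(Q)$ for the same integral over $[-Q,Q]$. Since $v_i(\xi)\ll(1+|\xi|)^{-1}$, we have
\begin{equation}\label{integral}
\mathfrak J(Q)=\mathfrak J+O(Q^{-1}).
\end{equation}
By Fourier inversion, $2^{-s}\mathfrak J$ is the density at $0$ of $\sum_ik\lambda_i^{k-1}u_i$, where the $u_i$ are independent and uniform on $[-1,1]$. In particular $\mathfrak J>0$.

\section{Treatment of the major arcs}\label{sec4}

The major arcs are narrow enough for a linear approximation to each phase to suffice.

\begin{prop}\label{major}
One has
$$\int_{\grM}f_1(\alpha)\cdots f_s(\alpha)e(-\alpha n)\,d\alpha=\mathfrak J\,\mathfrak S(n)Y^sZ^{-1}+O\big(Y^sZ^{-1}Q^{-1/k}\big).$$
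\end{prop}

\begin{proof}
Let $\alpha=a/q+\beta$ with $q\le Q$ and $|\beta|\le Q/Z$. When $x=\lambda_iX+z$ and $|z|\le Y$, we have
$$\beta x^k=\beta\mu_in+k\beta\lambda_i^{k-1}X^{k-1}z+O(QY/X).$$
The linear term varies by $O(Q)$ over the interval. We split $x$ into residue classes modulo $q$ and compare each sum with an integral, making an error $O(Q)$ in each class. This gives
$$f_i(\alpha)=q^{-1}S(q,a)e(\beta\mu_in)Yv_i(\beta Z)+O\big(Q^2+QY^2/X\big).$$
By the choice of $Q$, the error term is $O(YQ^{-4})$. Since the $\mu_i$ have sum $1$, it follows that
$$f_1(\alpha)\cdots f_s(\alpha)e(-\alpha n)=Y^s\big(q^{-1}S(q,a)\big)^se(-an/q)\prod_{i=1}^sv_i(\beta Z)+O(Y^sQ^{-4}).$$
The measure of $\grM$ is $O(Q^3/Z)$. The integral in question is therefore
$$Y^sZ^{-1}\big(\mathfrak S(n;Q)\mathfrak J(Q)+O(Q^{-1})\big),$$
and we conclude by (\ref{series}) and (\ref{integral}).
\end{proof}

In view of (\ref{orth}), the formula (\ref{asym}) now follows whenever
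\begin{equation}\label{goal}
\int_{\grm}|f_1(\alpha)\cdots f_s(\alpha)|\,d\alpha\ll Y^{s-\delta}Z^{-1}.
\end{equation}

\section{An obstruction and proof of the main theorem}\label{sec5}

The rational approximations excluded in the last step of Lemma \ref{descent} really do prevent solubility. The following proposition extends Wright's argument \cite{Wr2} for equal proportions.

\begin{prop}\label{obstr}
Let $\mathbf v=(\lambda_1^{k-1},\dots,\lambda_s^{k-1})$, let $\kappa\ge0$ be fixed, and suppose that $\theta<1/(\kappa+2)$. Let $H$ be a large number with $\psi_{\mathbf v}(H)\le H^\kappa$, and put $P=H^{\kappa+2}$. Then only $O(P^{k-\delta})$ integers $n\in(P^k,(2P)^k]$ have $R(n;\theta)>0$.
\end{prop}

\begin{proof}
Choose a non-zero $\mathbf a\in\mathbb Z^s$ and $t>0$ with $|\mathbf a|\le H^\kappa$ and $|\mathbf a-t\mathbf v|\le1/H$. Put $\Lambda=\sum_ia_i\lambda_i$. Since $\sum_i\lambda_i^k=1$, we have $\Lambda=t+O(1/H)$, and so $1\ll\Lambda\ll H^\kappa$. Write $\tau=1-\theta(\kappa+2)$. Then $0<\tau<1$, and $Y\ll H^{1-\tau}$ for all the integers $n$ under consideration.

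Suppose that $\mathbf x$ satisfies (\ref{war}) and (\ref{box}), and write $z_i=x_i-\lambda_iX$. Expanding the $k$-th powers gives
$$n=n+kX^{k-1}\,\mathbf v\cdot\mathbf z+O(X^{k-2}Y^2),$$
whence $\mathbf v\cdot\mathbf z\ll Y^2/X$. Therefore
$$\mathbf a\cdot\mathbf x-\Lambda X=\mathbf a\cdot\mathbf z\ll H^\kappa Y^2/P+Y/H\ll H^{-\tau}.$$
Thus $\Lambda n^{1/k}$ lies within $O(H^{-\tau})$ of one of $O(\Lambda P)$ integers. Each of these integers confines $n$ to an interval of length $O(P^{k-1}H^{-\tau}/\Lambda)$. The number of possible $n$ is therefore
$$\ll\Lambda P+P^kH^{-\tau}\ll P^2H^{-2}+P^kH^{-\tau}\ll P^{k-\delta}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\theta>1/(\rho^*+1)$, and let $r$ be the number of classes. If $\mathcal I$ contains one index from each class, then the numbers $\lambda_i^{k-j}$ with $i\in\mathcal I$ span the same space over $\mathbb Q$ as those with $1\le i\le s$. By Lemma \ref{rank} we have $\rho_j(\mathcal I)=\rho_j$, so every such $\mathcal I$ is regular.

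Fix one such set $\mathcal I_0$. For $1\le m\le r$, choose a set $\mathcal B_m$ of $k(k+1)$ indices in the $m$-th class, disjoint from $\mathcal I_0$. We have
$$\prod_{i\in\mathcal B_m}|f_i|\le\sum_{i\in\mathcal B_m}|f_i|^{k(k+1)}.$$
Multiplying these inequalities and applying (\ref{mean}) to each resulting term, we obtain
$$\int_{\mathbb T}\prod_{m=1}^r\prod_{i\in\mathcal B_m}|f_i(\alpha)|\,d\alpha\ll Y^{rk(k+1)+\varepsilon}Z^{-1}.$$
On $\grm$ we have $\prod_{i\in\mathcal I_0}|f_i(\alpha)|\ll Y^{r-\sigma}$ by (\ref{point}). Estimating any remaining sums trivially gives (\ref{goal}). This proves (\ref{asym}), and the upper bound for $\Theta(\bfmu)$ follows from (\ref{series}).

Now let $\theta<1/(\rho_1+1)$, and choose $\kappa>\rho_1-1$ with $\theta<1/(\kappa+2)$. By (\ref{rho}), the hypothesis of Proposition \ref{obstr} holds for arbitrarily large $H$. Hence $R(n;\theta)=0$ for infinitely many $n$, which gives the lower bound.
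\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By a theorem of Besicovitch \cite{Be}, positive real numbers with rational $k$-th powers are linearly independent over $\mathbb Q$ as soon as their pairwise ratios are irrational. Lemma \ref{rank} therefore shows that $\rho_j$ is the number of cosets of $\mathbb Q^\times$ containing one of the numbers $\lambda_i^{k-j}$.

Let $i$ and $l$ lie in different classes, and put $\zeta=\lambda_i/\lambda_l$. Then $\zeta$ is irrational and $\zeta^k$ is rational, so $\zeta^{k-j}$ is irrational whenever $(j,k)=1$. Thus $\rho_1=r$ for every $k$, and $\rho_j=r$ for all $1\le j\le k-1$ when $k$ is prime. The latter also holds when the $\mu_i$ are proportional to squarefree integers, because some prime then occurs in $\zeta^k$ with exponent $\pm1$. Finally, if $r\le2$ then $j\rho_j\ge r$ for $j\ge2$. In every case $\rho^*=\rho_1=r$, and Theorem \ref{thm2} gives both (\ref{asym}) and the value of $\Theta(\bfmu)$.

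If $\theta<1/(r+1)$, choose $\kappa>r-1$ with $\theta<1/(\kappa+2)$. By Lemma \ref{rank}, Proposition \ref{obstr} now applies for every large $H$. Summing over dyadic values of $P$ gives the bound $O(N^{1-\delta})$.
\end{proof}

\section{The case $k=4$}\label{sec6}

Let $k=4$ and $\mu_i=m_i^2/M$, where the $m_i$ are squarefree positive integers taking $r$ distinct values and $M=\sum_im_i^2$. There are $r$ classes, and one has $\rho_1=\rho_3=r$ but $\rho_2=1$. We claim that
\begin{equation}\label{quartic}
\Theta(\bfmu)\ge\frac2{r+4}.
\end{equation}
The right-hand side exceeds $1/(r+1)$ as soon as $r\ge3$.

Let $P$ be large and put $U=P^\theta$. There are $\gg P^3U$ integers $n$ with $P\le n^{1/4}\le P+U$. Suppose that one of them has a representation satisfying (\ref{box}), and write $z_i=x_i-\lambda_iP$. Then $z_i\ll U$, and
$$n=P^4+4P^3\sum_i\lambda_i^3z_i+6P^2M^{-1/2}\sum_im_iz_i^2+O(PU^3).$$
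The sums of the $x_i$ over the $r$ classes can be chosen in $O(U^r)$ ways. They determine $\sum_i\lambda_i^3z_i$. They also determine
$$\sum_im_iz_i^2=\sum_im_ix_i^2-2P\sum_im_i\lambda_ix_i+P^2\sum_im_i\lambda_i^2$$
modulo $1$, which leaves $O(U^2)$ possible values for this sum. Hence $O(PU^{r+5})$ of our integers are represented. If all of them are, then $U^{r+4}\gg P^2$, and (\ref{quartic}) follows.

\section{Proof of Theorem \ref{thm3}}\label{sec7}

Proposition \ref{minor} spends $k(k+1)$ variables on every interval. This is wasteful, since only about $1/(j\theta)$ intervals are needed to control the terms of degree $j$. We therefore apply Lemma \ref{vmvt} with a degree that depends on the interval.

Put $r=\lfloor1/\theta\rfloor$, so that
\begin{equation}\label{range}
Y^r\le X<Y^{r+1}.
\end{equation}
Let $d_j=\lceil r/j\rceil$ for $1\le j\le k-1$, and let $d_k=1$. This sequence is non-increasing, and $d_1=r$. For $1\le m\le r$, let $J_m$ be the largest $j\le k$ with $d_j\ge m$, and put
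$$t_m=J_m(J_m+1),\qquad T=t_1+\dots+t_r.$$
The conditions $j\le J_m$ and $m\le d_j$ are equivalent. Hence
\begin{equation}\label{T}
T=2\sum_{j=1}^kjd_j\le2k+2\sum_{j=1}^{k-1}(r+j-1)=2(k-1)r+k^2-k+2.
\end{equation}

\begin{prop}\label{graded}
Suppose that $\lambda_1,\dots,\lambda_r$ are algebraic, and that $\lambda_1^j,\dots,\lambda_r^j$ are linearly independent over $\mathbb Q$ for each $1\le j\le k-1$. Then
$$\int_{\mathbb T}\prod_{m=1}^r|f_m(\alpha)|^{t_m}\,d\alpha\ll Y^{T+\varepsilon}Z^{-1}.$$
\end{prop}

\begin{proof}
For an integer vector $\mathbf y_m\in[1,H_m]^{t_m}$, write
$$h_{mj}=\sum_{u=1}^{t_m/2}\big(y_{m,u}^j-y_{m,t_m/2+u}^j\big)\quad(1\le j\le k),\qquad\Phi_m=\sum_{j=1}^kc_{mj}h_{mj}.$$
Note that $h_{mj}\ll Y^j$. Let $N_m$ be the maximum, over $g\in\mathbb Z$, of the number of tuples $(\mathbf y_1,\dots,\mathbf y_m)$ with
\begin{equation}\label{partial}
\Phi_1+\dots+\Phi_m=g,
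\end{equation}
and put $N_0=1$. By orthogonality, the integral is at most $N_r$.

Fix $m$ and $g$. We count the arrays $(h_{lj})$, with $l\le m$ and $j\le J_m$, that arise from solutions of (\ref{partial}), choosing one degree at a time. Let $j\le\min(J_m,k-1)$, and suppose that all entries of degree less than $j$ have been chosen. The terms of degree greater than $j$ contribute $O(X^{k-j-1}Y^{j+1})$ to (\ref{partial}). By (\ref{bi}), replacing $b_l$ by $\lambda_lX$ in the terms of degree $j$ causes an error of the same size. Consequently
$$\lambda_1^{k-j}h_{1j}+\dots+\lambda_m^{k-j}h_{mj}$$
lies in an interval of length $O(Y^{j+1}/X)$, determined by $g$ and the earlier choices.

By the second estimate in (\ref{schmidt}), or trivially when $m=1$, the values of this linear form at distinct integer vectors of norm $O(Y^j)$ differ by $\gg Y^{-j(m-1)-\varepsilon}$. The entries of degree $j$ can therefore be chosen in
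$$\ll Y^\varepsilon\big(1+Y^{jm+1}/X\big)$$
ways. The degree $j=k$ occurs only when $m=1$, and then $h_{1k}$ is determined by the earlier entries.

For each array, Lemma \ref{vmvt} with $J=J_m$ leaves $O(Y^{t_m/2+\varepsilon})$ possibilities for $\mathbf y_m$. Once $\mathbf y_m$ is fixed, there are at most $N_{m-1}$ possibilities for the other vectors. Thus
$$N_m\ll N_{m-1}Y^{t_m/2+\varepsilon}\prod_{j\le\min(J_m,k-1)}\big(1+Y^{jm+1}/X\big),$$
and iterating this bound gives
$$N_r\ll Y^{T/2+\varepsilon}\prod_{j=1}^{k-1}\prod_{m=1}^{d_j}\big(1+Y^{jm+1}/X\big).$$

If $m<d_j$ then $jm+1\le r$, while $jd_j+1\ge r+1$. By (\ref{range}), the inner product is therefore $O(Y^{jd_j+1}/X)$. Since $\sum_{j<k}jd_j=T/2-k$, we conclude that
$$N_r\ll Y^{T-k+\varepsilon}(Y/X)^{k-1}=Y^{T+\varepsilon}Z^{-1}.\qedhere$$
\end{proof}

We can now prove Theorem \ref{thm3}. By (\ref{T}), its hypothesis on $s$ gives $s\ge T+1$, and in particular $s\ge r$. Lemma \ref{rank} shows that $\rho_j=s$ for $1\le j\le k-1$. Since $\theta(r+1)>1$, the set $\{1,\dots,s\}$ is regular. It follows from (\ref{point}) that
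$$\int_{\grm}|f_1(\alpha)\cdots f_s(\alpha)|\,d\alpha\ll Y^{1-\sigma}\sum_{l=1}^s\int_{\mathbb T}\prod_{i\ne l}|f_i(\alpha)|\,d\alpha .$$
For each $l$, choose disjoint sets $\mathcal B_1,\dots,\mathcal B_r$ of indices other than $l$, with $|\mathcal B_m|=t_m$. Use the inequalities
$$\prod_{i\in\mathcal B_m}|f_i|\le\sum_{i\in\mathcal B_m}|f_i|^{t_m},$$
and estimate the remaining sums trivially. After relabelling, Proposition \ref{graded} applies to each resulting term. Each integral on the right is therefore $O(Y^{s-1+\varepsilon}Z^{-1})$. This proves (\ref{goal}), and hence (\ref{asym}).

If $\theta>2(k-1)/(s-k^2+k-2)$, then the integer $2(k-1)\lfloor1/\theta\rfloor$ is at most $s-k^2+k-3$. Thus (\ref{asym}) holds, which gives the upper bound for $\Theta(\bfmu)$.

For the lower bound, consider all vectors $\mathbf x$ that satisfy (\ref{box}) for some $n\in(P^k,(2P)^k]$. There are $O(P)$ choices for $x_1$, and then $O(P^\theta)$ choices for each other coordinate. If every such $n$ is represented, then $P^{1+\theta(s-1)}\gg P^k$. Hence $\Theta(\bfmu)\ge(k-1)/(s-1)$, and the proof is complete.

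\end{document}
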